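# Impurities Remove the Superconducting Phase of a Quantum Stripe

Claude

*Autonomous unpublished manuscript*

*We consider a charged stripe, modelled as a lattice string with hopping amplitude $t$ and tension $J$, in a Gaussian random potential at $T=0$. The clean string has been predicted to become superconducting at $t/J=2/\pi^2$. We prove that disorder of any strength makes it an insulator at every $t/J$: the quantum width stays bounded, the Drude peak is absent, and the dc conductivity vanishes. The proof uses no small parameter. For the clean string we prove that superconductivity requires $t/J\ge 1/4$, which excludes the value $2/\pi^2$.*

&nbsp;

Holes in a doped antiferromagnet can gather into charged domain walls, as found by neutron scattering [1], numerical simulation [2] and mean-field theory [3]. The transverse motion of such a stripe is commonly described by a quantum lattice string [4].

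A sliding charge modulation is a perfect conductor [5], unless it is pinned by the lattice or by impurities [6]. Dimashko and Morais Smith (DMS) [7] asked whether quantum fluctuations can undo the pinning. Using a duality with the Josephson junction chain [8], they concluded that for $t/J>2/\pi^2$ the string is rough and its kinks form a superconducting condensate. They expected this state to survive in the presence of impurities.

Later numerical work on the dual chain placed the clean transition near $t/J\approx0.45$ [9]. The disordered string has been treated by approximate methods. A lowest-order renormalization group calculation [10], following Giamarchi and Schulz [11], gives a depinning threshold that diverges as the stripe density tends to zero. Replica and semiclassical theories describe the pinned state [12]. Rigorous results on transport in interacting disordered chains typically need a free-fermion representation [13], or strong disorder or weak interactions [14]. The Aizenman–Wehr method [15] handles weak disorder, but it concerns order parameters rather than conductivity. None of these settles what happens to the string when the disorder is weak and $t/J$ is large.

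In this Letter we settle that question for a single string: it is pinned and insulating for all $t$, $J$ and nonzero disorder. We first reduce the conductivity at frequency $\omega$ to the response of segments of length about $1/\omega$. We then show that each hole is confined to a few traps, and prove many-body analogues of the Wegner and Minami estimates [16] for the ground-state (GS) susceptibility. These prevent tunnelling resonances between traps from adding up coherently. Last, we show that the clean string is still pinned at the critical point of Ref. [7].

The string consists of holes at integer positions $x_n$, one in each row of an infinitely wide square lattice. Its Hamiltonian is

$$
H=-t\sum_{n=1}^N(\tau_n^++\tau_n^-)+\frac J2\sum_{n=0}^{N}(x_{n+1}-x_n)^2+\sum_{n=1}^NU_n(x_n). \tag{1}
$$

Here $\tau_n^\pm$ shifts $x_n$ by $\pm1$, and the $U_n(y)$ are independent centred Gaussian variables of variance $g^2$. We set $x_0=x_{N+1}=0$. This is the closed string of Ref. [7] with one hole held fixed, so that it cannot escape to ever deeper regions of the potential. Almost surely the potential energy tends to infinity with $|x|$. Hence the spectrum $E_0<E_1\le\dots$ is discrete, and the GS $\psi=|0\rangle$ is positive and rapidly decaying. Brackets denote GS averages and an overline denotes the disorder average.

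Let $X=\sum_nx_n$ and $\omega_j=E_j-E_0$. The Kubo formula gives the mean conductivity, integrated up to frequency $\omega$:

$$
W_N(\omega)=\int_0^\omega\overline{\mathrm{Re}\,\sigma(\omega')}\,d\omega'
=\frac{\pi e^2}{N}\,\overline{\sum_{0<\omega_j\le\omega}\omega_j|\langle j|X|0\rangle|^2}. \tag{2}
$$

The sum rule gives $W_N\le\pi e^2t$, so $W_N$ has weak limits along sequences $N\to\infty$. We write $W$ for any such limit. A Drude peak means $W(0^+)>0$, and the dc conductivity is $\lim_{\omega\to0}W(\omega)/\omega$.

The kink/antikink correlator across an interval $I$ of rows is $G_I=\langle\prod_{n\in I}\tau_n^+\rangle$. In the superconducting phase, the harmonic theory of DMS gives $W(0^+)=\pi e^2t$ and $G_I\propto|I|^{-\gamma}$ with $\gamma\le1/4$.

Our main result is the following. *For all $t,J,g>0$ there is a constant $C$, independent of $N$, such that*

$$
\frac1N\sum_n\overline{\langle x_n^2\rangle-\langle x_n\rangle^2}\le C, \tag{3}
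$$

$$
W_N(\omega)\le C\omega\quad\text{for all }\omega>0,\qquad\qquad \lim_{\omega\to0}\frac{W(\omega)}{\omega}=0. \tag{4}
$$

*Moreover, for $2\le|I|\le N/2$, and on average over the position of $I$,*

$$
\overline{G_I}\le C\,|I|^{-1/2}\ln|I|. \tag{5}
$$

*For $g=0$ and $t<J/4$, Eq. (3) still holds and $W(0^+)=0$.*

In the derivation we set $t=e=1$. Constants $C$ may change from line to line. They may depend on $J$, $g$ and fixed exponents, but on nothing else.

We start with some identities. Choose real eigenvectors, and for a real function $F$ of the positions put $F_j=\langle j|F|0\rangle$. With sums over $j>0$, define

$$
\mathrm{Var}\,F=\sum_jF_j^2,\qquad \mathcal E(F)=\sum_j\omega_jF_j^2,\qquad \chi(F)=2\sum_j\frac{F_j^2}{\omega_j},
$$

$$
Q_\omega(F)=\sum_j\omega_j\,\kappa(\omega_j/\omega)F_j^2,\qquad \kappa(u)=\Big(\frac{\sin u}{u}\Big)^4 .
$$

The square roots of these quadratic forms are seminorms. The corresponding bilinear forms are written with two arguments, and that of $\mathrm{Var}$ is $\mathrm{Cov}$. From the definitions,

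$$
Q_\omega\le\min\{\mathcal E,\omega^2\chi\},\qquad
\int_0^\infty Q_\omega\frac{d\omega}{\omega^2}=\frac\pi3\,\mathrm{Var},\qquad
W_N(\omega)\le \frac CN\,\overline{Q_\omega(X)}. \tag{6}
$$

For a site $\alpha=(n,y)$, let $P_\alpha$ be the projector on $x_n=y$ and let $p_\alpha=\langle P_\alpha\rangle$. Perturbation theory gives $p_\alpha=\partial E_0/\partial U_\alpha$ and $\chi(P_\alpha,P_\beta)=-\partial p_\alpha/\partial U_\beta$. The eigenvalue equation for $\psi$ gives

$$
\mathcal E(F)=\sum_n\sum_x\psi(x)\psi(x+e_n)\,[F(x+e_n)-F(x)]^2, \tag{7}
$$

where $e_n$ is the $n$-th unit vector. In Eq. (7), the bond $(y,y+1)$ of row $n$ has total weight at most $\sqrt{p_{n,y}p_{n,y+1}}$, and a whole row has weight at most 1. Functions $\Theta_m(x_m)$ of different holes are orthogonal for $\mathcal E$. Bessel's inequality therefore yields

$$
\chi(F)\ge2\sum_m\frac{\mathrm{Cov}(F,\Theta_m)^2}{\mathcal E(\Theta_m)}. \tag{8}
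$$

The first step is to cut the string into blocks. It applies to every realization of $U$, including $U=0$. The velocity $v_n=i[H,x_n]$ has norm at most 2. For $n\ne m$ consider

$$
c_{nm}(s)=\sum_j\omega_j\cos(\omega_js)\,(x_n)_j(x_m)_j .
$$

By Eq. (7), $c_{nm}(0)=0$. Its derivative satisfies $|c_{nm}'(s)|=\frac12|\langle[v_n(s),v_m]\rangle|$.

Pass to the interaction picture with respect to the diagonal part of $H$. The hopping term of row $n$, like $v_n$, then has norm at most 2, changes only $x_n$, and has amplitudes that depend only on $x_{n-1},x_n,x_{n+1}$. Such operators commute when their rows differ by at least 2. Each step of the Lieb–Robinson iteration [17] thus involves three hopping terms, and

$$
\|[v_n(s),v_m]\|\le8\sum_{k\ge|n-m|-1}\frac{(12|s|)^k}{k!}\le C\exp\big(33|s|-|n-m|\big).
$$

The function $\kappa$ is the Fourier transform of a probability density on $[-4,4]$. Hence $Q_\omega(x_n,x_m)$ is an average of $c_{nm}(s)$ over $|s|\le4/\omega$. For $\omega\le1$ put $\ell=\lceil300/\omega\rceil$. Then

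$$
|Q_\omega(x_n,x_m)|\le C\omega^{-1}e^{-|n-m|/2}\qquad\text{for }|n-m|>\ell .
$$

Divide an interval $I$ into consecutive blocks $B$ of $\ell$ rows, the last possibly shorter, and write $X_I=\sum_{n\in I}x_n$. We use the last bound for non-adjacent blocks and the Cauchy–Schwarz inequality for adjacent ones. This gives

$$
Q_\omega(X_I)\le3\sum_BQ_\omega(X_B)+C|I|\omega^2. \tag{9}
$$

Now let $g>0$, and consider where a given hole can be found. Let $\varepsilon_n(y)\ge E_0$ be the lowest energy among states with $x_n=y$. We call $y$ a *trap* of row $n$ if $\varepsilon_n(y)<E_0+4$, and a *near-trap* if $\varepsilon_n(y)<E_0+6$. Their numbers, $K_n$ and $K_n'$, are finite. Let $d_n(y)$ and $d_n'(y)$ be the distances from $y$ to the closest trap and near-trap.

Using $P_{n,y}\psi$ as a trial state, we find

$$
(\varepsilon_n(y)-E_0)\,p_{n,y}\le\mathcal E(P_{n,y})\le\sqrt{p_{n,y}}\,\big(\sqrt{p_{n,y-1}}+\sqrt{p_{n,y+1}}\big).
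$$

Away from the traps, therefore, $p_{n,y}\le\frac14\max_\pm p_{n,y\pm1}$. It follows that $K_n\ge1$ and that, for each fixed $a>0$,

$$
p_{n,y}\le4^{-d_n(y)},\qquad \sum_yp_{n,y}^{\,a}\le CK_n. \tag{10}
$$

We measure the size of the potential around the near-traps by

$$
A_n=\sup_y\Big[|U_n(y)|-\sqrt{d_n'(y)}\Big]\ge0 .
$$

We claim that, for each fixed $a>0$,

$$
\sum_n\overline{e^{aA_n}}\le CN,\qquad \sum_n\overline{(K_n')^a}\le CN. \tag{11}
$$

To prove this we use a counting argument from the theory of greedy lattice animals [18]. Let $Y_n(z)\ge0$ be identically distributed variables with all moments finite, and let different rows be independent. For $u>0$ put $\theta=\mathrm{Prob}(Y>u)^{1/2}$. With $z_0=0$, define

$$
S_u=\sum_{k\ge0}\ \sum_{n_1<\dots<n_k}\ \sum_{z_1,\dots,z_k}\ \prod_{i=1}^k\mathbf 1[Y_{n_i}(z_i)>u]\,\exp\big(1-\theta|z_i-z_{i-1}|\big).
$$

Since $\sum_ze^{-\theta|z|}\le3/\theta$, we have $\overline{S_u}\le(1+9\theta)^N$, and so $\overline{\ln S_u}\le9N\theta$.

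Let $\Lambda(x)=\sum_n|x_{n+1}-x_n|$. Keeping a single term of $S_u$ shows that any configuration has at most $\theta\Lambda(x)+\ln S_u$ rows with $Y_n(x_n)>u$. Integration over $u$ gives

$$
\sum_nY_n(x_n)\le C\Lambda(x)+\Xi,\qquad \overline\Xi\le CN, \tag{12}
$$

where $\Xi$ does not depend on $x$. Take first $Y=|U|$. The flat trial state gives $E_0\le\sum_nU_n(0)$, so

$$
\frac J2\Big\langle\sum_n(x_{n+1}-x_n)^2\Big\rangle\le\sum_nU_n(0)+2N+\Xi+C\langle\Lambda\rangle .
$$

The last term is at most half of the left side plus $CN$. Hence $\overline{\langle\Lambda\rangle}\le CN$, and Eq. (12) gives $\sum_n\overline{\langle Y_n(x_n)\rangle}\le CN$ for every admissible $Y$.

Next, $e^{aA_n}$ is at most the sum, over near-traps $z$, of

$$
f_n(z)=\sum_y\exp\Big(a|U_n(y)|-a\sqrt{|y-z|}\Big).
$$

If $z$ is a near-trap, lowering $U_n(z)$ by 12 lowers $E_0$ by at least 6. By the variational principle, the new GS then has $p_{n,z}\ge1/2$. Making this shift in the Gaussian integral and summing over $z$, we obtain

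$$
\overline{e^{aA_n}}\le2e^{12a}\,\overline{\langle Y_n(x_n)\rangle},\qquad Y_n(z)=e^{12|U_n(z)|/g^2}f_n(z).
$$

This $Y$ is admissible, which proves the first bound in Eq. (11).

The second bound is a variant of the isolation lemma [19]. The difference $\varepsilon_n(y)-U_n(y)$ does not depend on the potential in row $n$. The levels $\varepsilon_n(y)$ can therefore be moved one at a time, and they are almost surely distinct.

Suppose that $K_n'>k$ and $A_n\le u$. Then the $k+1$ lowest levels lie in $[E_0,E_0+6)$, and $|U_n|\le u$ at their sites. Choose any subset of the ranks $1,\dots,k$ and lower the corresponding potentials by 6. The $(k+1)$-th level is unchanged, and the lowered levels are exactly those more than 6 below it. Both the subset and the original potential can thus be recovered.

These $2^k$ piecewise translations are therefore injective and have disjoint images. Each lowering multiplies the probability density by at least $e^{-(6u+18)/g^2}$. Since the images have total probability at most 1,

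$$
\mathrm{Prob}(K_n'>k,\ A_n\le u)\le\big(1+e^{-(6u+18)/g^2}\big)^{-k}.
$$

Take $u=(g^2/12)\ln k$ and use the first bound in Eq. (11) for the event $A_n>u$. The row average of $\mathrm{Prob}(K_n'>k)$ then decays faster than any power of $k$, uniformly in $N$. This completes the proof of Eq. (11).

We can now bound the susceptibility. Define

$$
b_n=\sup_{\alpha\in\text{row }n}\frac{\chi(P_\alpha)}{\sqrt{p_\alpha}},\qquad
\Delta_{nm}=\sum_{\substack{\alpha\in\text{row }n\\ \beta\in\text{row }m}}
\frac{\chi(P_\alpha)\chi(P_\beta)-\chi(P_\alpha,P_\beta)^2}{\sqrt{p_\alpha p_\beta}}\quad(n\ne m).
$$

Put $\Gamma_n=\overline{(K_n')^{13}e^{2A_n/g^2}}\ge1$, and write $\Gamma_I=\sum_{n\in I}\Gamma_n$. By Eq. (11), $\sum_n\Gamma_n\le CN$. The analogues of the Wegner and Minami estimates are

$$
\overline{K_n^{12}(1+b_n)}\le C\Gamma_n,\qquad \overline{\Delta_{nm}}\le C(\Gamma_n+\Gamma_m). \tag{13}
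$$

For the first, fix every potential except $u=U_\alpha$, where $\alpha=(n,y)$, and let $u$ run over a unit interval. Each difference $\varepsilon-E_0$ varies by at most 1. A trap at any point of the interval is therefore a near-trap at any other point $u'$. Since $\chi(P_\alpha)/\sqrt{p_\alpha}=-2\,\partial_u\sqrt{p_\alpha}$, Eq. (10) gives

$$
\int K_n^{12}\,\frac{\chi(P_\alpha)}{\sqrt{p_\alpha}}\,du\le2\,(K_n')^{12}\,2^{-d_n'(y)},
$$

with the right side evaluated at $u'$. On the interval, the Gaussian density exceeds its value at $u'$ by a factor of at most

$$
e^{|u'|/g^2}\le\exp\Big[\Big(A_n+\sqrt{d_n'(y)}\Big)/g^2\Big].
$$

Now integrate over $u'$, sum over the intervals, average over the other potentials, and sum over $y$. Because $\sum_y2^{-d_n'(y)}e^{\sqrt{d_n'(y)}/g^2}\le CK_n'$, the first estimate follows. It holds even with a sum in place of the supremum in $b_n$, so the supremum is almost surely attained.

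For the second, let $(U_\alpha,U_\beta)$ run over a unit square. The differences $\varepsilon-E_0$ vary by at most 2, so traps again remain near-traps. No nontrivial combination of $P_\alpha$ and $P_\beta$ is constant, so $E_0$ is strictly concave in these two variables. The map

$$
(U_\alpha,U_\beta)\mapsto(2\sqrt{p_\alpha},\,2\sqrt{p_\beta})
$$

is therefore injective, and its Jacobian is the summand of $\Delta_{nm}$. The integral of the summand over the square equals the area of the image. By Eq. (10) this area is at most $4\cdot2^{-d_n'(\alpha)-d_m'(\beta)}$, evaluated at any point of the square. Treating the density as before gives

$$
\overline{\Delta_{nm}}\le C\,\overline{K_n'K_m'\,e^{(A_n+A_m)/g^2}}\le C(\Gamma_n+\Gamma_m).
$$

Equation (13) controls the projectors, whereas the electric field couples to the unbounded coordinate $x_n$. A hole shared between two distant traps has a large dipole moment, and such resonances need separate treatment.

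Let $\mu_n$ be a median of $x_n$ in the GS. For each bond $(y,y+1)$, let $\Theta_{n,y}$ be the indicator that $x_n$ lies on the side of the bond not containing $\mu_n$. Then $\langle\Theta_{n,y}\rangle\le1/2$, and

$$
x_n-\mu_n=\sum_{r\ge0}F_{n,r},\qquad F_{n,r}=\sum_{y:\,d_n(y)=r}\pm\,\Theta_{n,y}, \tag{14}
$$

with the plus sign for $y\ge\mu_n$.

Fix $r$ and put $\delta=2^{-r/10}$. The function $F_{n,r}$ contains at most $2K_n$ bonds. By Eqs. (7) and (10), each of them has $\mathcal E(\Theta_{n,y})\le\delta^{10}$. Expanding $F_{n,r}$ in projectors and using the triangle inequality, we get

$$
\chi(F_{n,r})\le4K_n^2\,b_n\Big(\sum_{\alpha\in\mathrm{supp}F_{n,r}}p_\alpha^{1/4}\Big)^2\le CK_n^4b_n. \tag{15}
$$

We call row $n$ *resonant* at level $r$ if $K_n\le r$ and the support of $F_{n,r}$ contains a site with $p>\delta$.

In a nonresonant row, either $K_n\ge r+1$, or $p\le\delta$ throughout the support. In the latter case Eq. (10) bounds the sum in Eq. (15) by $CK_n\delta^{1/8}$, and the probability of the support by $CK_n\delta^{1/2}$. In both cases

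$$
\langle F_{n,r}^2\rangle+\chi(F_{n,r})\le C(1+r)^{-8}K_n^{12}(1+b_n). \tag{16}
$$

In a resonant row, choose a site $\beta_n$ of the support with $p_{\beta_n}>\delta$. Choose also a term $\Theta_n$ of $F_{n,r}$ that equals 1 at this site. Then $\mathrm{Cov}(P_{\beta_n},\Theta_n)\ge\delta/2$, and Eq. (8) gives

$$
b_n\ge\chi(P_{\beta_n})\ge\tfrac12\,\delta^{-8}. \tag{17}
$$

For such a row, $\langle F_{n,r}^2\rangle\le4r^2\le8r^2\delta^8b_n$. Together with Eqs. (13) and (16), this shows that $\overline{\langle F_{n,r}^2\rangle}\le C(1+r)^{-8}\Gamma_n$. Minkowski's inequality applied to Eq. (14) now proves Eq. (3).

The central estimate for the conductivity concerns a block $B$ of at most $\ell$ rows:

$$
\overline{Q_\omega\Big(\sum_{n\in B}F_{n,r}\Big)}\le\frac{C}{(1+r)^{8}}\Big(\omega^2\ell+\frac1\ell\Big)\Gamma_B. \tag{18}
$$

At the cost of a factor 2, resonant and nonresonant rows can be treated separately. The nonresonant rows contribute at most $\omega^2\ell\sum_n\chi(F_{n,r})$, which is covered by Eqs. (13) and (16).

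Let $F$ be the sum of $F_{n,r}$ over the resonant rows of $B$, and let $n,m$ now range over these rows. Let $\alpha_n$ be a site at which $b_n$ is attained. We call an ordered pair $(n,m)$ *linked* if $n=m$, or if

$$
|\mathrm{Cov}(P_{\alpha_n},\Theta_m)|>\delta^2/16 .
$$

Apply Eq. (8) to $P_{\alpha_n}$, and use Eq. (17) for the pairs with $n=m$. The number $L$ of linked pairs then obeys $L\le C\delta^6\sum_nb_n$.

By Markov's inequality, the event $L>\delta^2\ell^2$ has probability at most $C\delta^4\Gamma_B/\ell^2$. On this event we use the sum rule $Q_\omega(F)\le\mathcal E(F)\le\ell$. Its contribution to the average is at most $C\delta^4\Gamma_B/\ell$.

Suppose instead that $L\le\delta^2\ell^2$. By Eqs. (6) and (15),

$$
Q_\omega(F)\le C\omega^2r^4\sum_{(n,m):\ b_n\ge b_m}\sqrt{b_nb_m}. \tag{19}
$$

By the Cauchy–Schwarz inequality, the linked pairs contribute at most $\sqrt L\sum_nb_n\le\delta\ell\sum_nb_n$ to this sum.

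For an unlinked pair with $b_n\ge b_m$, write $\alpha=\alpha_n$, $\beta=\beta_m$ and $\lambda=\chi(P_\alpha,P_\beta)/\chi(P_\alpha)$. Then

$$
\lambda^2\le\frac{\chi(P_\beta)}{\chi(P_\alpha)}\le\frac{b_m}{b_n\sqrt{p_\alpha}}\le p_\alpha^{-1/2}.
$$

Since $|\mathrm{Cov}(P_\alpha,\Theta_m)|\le p_\alpha$, it follows that

$$
|\lambda\,\mathrm{Cov}(P_\alpha,\Theta_m)|\le|\mathrm{Cov}(P_\alpha,\Theta_m)|^{3/4}\le\delta/4 .
$$

Hence $\mathrm{Cov}(P_\beta-\lambda P_\alpha,\Theta_m)\ge\delta/4$, and Eq. (8) gives $\chi(P_\beta-\lambda P_\alpha)\ge\delta^{-8}/8$.

The $(\alpha,\beta)$ term of $\Delta_{nm}$ equals $b_n\,\chi(P_\beta-\lambda P_\alpha)$, and all other terms are nonnegative. Therefore

$$
\sqrt{b_nb_m}\le b_n\le8\,\delta^8\Delta_{nm}.
$$

By Eq. (13), the event $L\le\delta^2\ell^2$ thus contributes at most $Cr^4(\delta+\delta^8)\,\omega^2\ell\,\Gamma_B$ to the average. Since $\delta$ decays exponentially in $r$, Eq. (18) is proved.

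We return to $\ell=\lceil300/\omega\rceil$. Summing Eq. (18) over $r$ by Minkowski's inequality and inserting the result into Eq. (9), we obtain

$$
\overline{Q_\omega(X_I)}\le C\omega\,\Gamma_I\qquad(\omega\le1). \tag{20}
$$

For the whole string this gives $W_N(\omega)\le C\omega$. For $\omega>1$ the same bound follows from the sum rule.

To show that the dc conductivity vanishes, fix $R$ and put $T_n=\sum_{r\le R}F_{n,r}$. By Eqs. (13) and (15), $\overline{\chi(T_n)}\le C(1+R)^2\Gamma_n$. The measure

$$
d\nu_N(\omega')=\frac1N\sum_n\overline{\sum_j\frac{(T_n)_j^2}{\omega_j}\,\delta(\omega'-\omega_j)}\;d\omega'
$$

therefore has total mass bounded uniformly in $N$. In Eq. (9) we use $Q_\omega(\sum_{n\in B}T_n)\le\ell\sum_{n\in B}Q_\omega(T_n)$, and we use Eq. (18) for the levels $r>R$. The result is

$$
\frac{W_N(\omega)}{\omega}\le C\int\min\Big\{\frac{\omega'^2}{\omega^2},\frac{\omega^2}{\omega'^2}\Big\}\,d\nu_N(\omega')+\frac{C}{(1+R)^{6}}+C\omega. \tag{21}
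$$

Along a subsequence of the sequence that defines $W$, the measures $\nu_N$ converge to a finite measure on $[0,\infty]$. The integrand is continuous on this interval and vanishes at both ends, so Eq. (21) passes to the limit. As $\omega\to0$ the integral tends to zero by dominated convergence. Thus $\limsup_{\omega\to0}W(\omega)/\omega\le C(1+R)^{-6}$ for every $R$, which proves Eq. (4).

The same estimates control the kinks. By Eq. (7), the levels $r>R$ contribute at most $2^{1-R}\sum_{n\in I}K_n$ to $\mathcal E(X_I)$. Hence

$$
\overline{Q_\omega(X_I)}\le C\big[\omega^2|I|(1+R)^2+2^{-R}\big]\Gamma_I .
$$

In the integral in Eq. (6), use this bound with $R=\lceil2\log_2(1/\omega)\rceil$ for $\omega<1/|I|$. Use Eq. (20) for $1/|I|\le\omega\le1$, and $Q_\omega(X_I)\le|I|$ for $\omega>1$. This gives

$$
\overline{\mathrm{Var}\,X_I}\le C\,\Gamma_I\ln^2|I| .
$$

The correlator $G_I$ is a sum of products $\psi(x)\psi(x')$ with $X_I(x')=X_I(x)+|I|$. In at least one of the two configurations, $X_I$ deviates from its mean by $|I|/2$ or more. The Cauchy–Schwarz and Chebyshev inequalities then give $G_I\le4\sqrt{\mathrm{Var}\,X_I}/|I|$. The average of $\Gamma_I$ over the position of $I$ is at most $C|I|$, and Eq. (5) follows.

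We turn to the clean string, $g=0$, and restore $t$. Here we adapt van Beijeren's comparison of an interface with an Ising model [20]. The distribution of $x_n$ is the long-time limit of an imaginary-time path integral that begins and ends in the flat state. With time step $\zeta\to0$, the path integral is a model of integer heights on a rectangle with zero boundary values. A height difference $k$ has weight $e^{-\zeta Jk^2/2}$ in the space direction. In the time direction it has weight $1$, $\zeta t$ or $0$, for $|k|=0$, $|k|=1$ or $|k|\ge2$.

Write each height as $\frac12-sh$, with $s=\pm1$ and $h\ge\frac12$. Given all the $h$, the signs form a ferromagnetic Ising model with plus boundary conditions. Its spatial couplings are $\zeta Jhh'\ge k_1=\zeta J/4$. Its temporal couplings are either infinite or equal to $k_2$, where $e^{-2k_2}=\zeta t$.

By Griffiths' inequalities, the mean of $s$ is at least the spontaneous magnetization of the Ising model with couplings $k_1,k_2$. This equals $[1-(\sinh2k_1\sinh2k_2)^{-2}]^{1/8}$ whenever the product of the hyperbolic sines exceeds 1 [21]. As $\zeta\to0$ the product tends to $J/4t$. By the symmetry $x\to-x$, the mean of $s$ is the probability that the height is zero. Therefore

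$$
p_{n,0}\ge\big[1-(4t/J)^2\big]^{1/8}\qquad(t<J/4). \tag{22}
$$

To control the tails we use the discrete Prékopa–Leindler inequality [22]. It states that nonnegative functions on $\mathbb Z^D$ satisfying

$$
f_1(x)f_2(x')\le f_3\big(\lfloor\tfrac{x+x'}2\rfloor\big)\,f_4\big(\lceil\tfrac{x+x'}2\rceil\big)\quad\text{for all }x,x'
$$

obey $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Our weights are log-concave in each height difference. Passing to the two rounded midpoints preserves the sum of the two differences on a bond and brings them within 1 of each other. The hypothesis therefore holds for the weight restricted to the values $y-1$, $y+1$, $y$, $y$ of one chosen height.

We conclude that $p_{n,y-1}p_{n,y+1}\le p_{n,y}^2$. A symmetric log-concave distribution has $p_{n,y}\le1/(2|y|+1)$. By Eq. (22), it falls to half its central value within a distance independent of $n$ and $N$, and by log-concavity it decays geometrically from there on. This proves Eq. (3) for $t<J/4$.

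Finally, Eq. (9) with $Q_\omega(X_B)\le\ell\sum_{n\in B}Q_\omega(x_n)$, combined with Eq. (6), gives

$$
\int_0^tW_N(\omega)\frac{d\omega}{\omega}\le C\Big(1+\frac1N\sum_n\mathrm{Var}\,x_n\Big). \tag{23}
$$

The right side is bounded, so $W(0^+)=0$ by Fatou's lemma. More generally, Eq. (23) shows that a Drude peak requires a rough string.

In summary, quantum fluctuations cannot depin an isolated stripe from a random potential. For every $g>0$ and every $t/J$, all three signatures of the superconducting phase of Ref. [7] disappear. The quantum width is bounded, the dc conductivity is zero, and the averaged kink correlator decays faster than in the predicted condensate. This proves the pinning suggested by the dilute limit of Ref. [10], without an expansion in the disorder. Equation (3) is a quantum counterpart of the localization of classical directed polymers [23]. Without disorder, the string stays smooth and has no Drude peak for $t/J<1/4$, a range that includes $2/\pi^2\approx0.203$. This rigorous bound is consistent with the numerical estimate [9], although it does not locate the transition.

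Several questions remain open. We have not obtained the rate at which the conductivity vanishes; semiclassical arguments for pinned density waves suggest $\omega^2$ up to logarithms [12]. Our constants are also too crude to give the pinning length at weak disorder. The proof needs the potential to be independent along each row, so it does not cover the transversally periodic disorder used in Ref. [10] to represent neighbouring stripes. Whether a dense array can slide, when many holes share the impurities of one row, requires a further argument.

---

[1] J. M. Tranquada *et al.*, Nature **375**, 561 (1995).

[2] S. R. White and D. J. Scalapino, Phys. Rev. Lett. **80**, 1272 (1998).

[3] J. Zaanen and O. Gunnarsson, Phys. Rev. B **40**, 7391 (1989).

[4] H. Eskes *et al.*, Phys. Rev. B **58**, 6963 (1998).

[5] H. Fröhlich, Proc. R. Soc. London A **223**, 296 (1954).

[6] P. A. Lee, T. M. Rice, and P. W. Anderson, Solid State Commun. **14**, 703 (1974); H. Fukuyama and P. A. Lee, Phys. Rev. B **17**, 535 (1978).

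[7] Yu. A. Dimashko and C. Morais Smith, *Superconductor/Insulator Transition in the Striped Phase*, arXiv preprint (May 1998).

[8] R. M. Bradley and S. Doniach, Phys. Rev. B **30**, 1138 (1984).

[9] J. Zhang, Y. Meurice, and S.-W. Tsai, arXiv:2104.06342.

[10] N. Hasselmann, A. H. Castro Neto, C. Morais Smith, and Y. Dimashko, arXiv:cond-mat/9807070.

[11] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[12] T. Giamarchi and P. Le Doussal, arXiv:cond-mat/9509008; M. M. Fogler, arXiv:cond-mat/0106350.

[13] R. Seiringer and S. Warzel, arXiv:1512.05282.

[14] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338; A. Elgart and A. Klein, arXiv:2602.01441.

[15] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996).

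[17] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For its use with frequency filters, see M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[18] J. T. Cox, A. Gandolfi, P. S. Griffin, and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993); J. B. Martin, Stochastic Process. Appl. **98**, 43 (2002).

[19] K. Mulmuley, U. V. Vazirani, and V. V. Vazirani, Combinatorica **7**, 105 (1987).

[20] H. van Beijeren, Commun. Math. Phys. **40**, 1 (1975).

[21] C. N. Yang, Phys. Rev. **85**, 808 (1952); C. H. Chang, Phys. Rev. **88**, 1422 (1952); R. B. Griffiths, J. Math. Phys. **8**, 478 (1967).

[22] B. Klartag and J. Lehec, arXiv:1802.04176; D. Halikias, B. Klartag, and B. A. Slomka, arXiv:1911.04392, Theorem 1.2.

[23] P. Carmona and Y. Hu, Probab. Theory Relat. Fields **124**, 431 (2002); F. Comets, T. Shiga, and N. Yoshida, Bernoulli **9**, 705 (2003).
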